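\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ad}{\mathbf{Ad}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\dz}[1]{\|#1\|_{\Z}}

\title[Weak $L^1$ continuity of the Yang--Mills equations]{Weak $L^1$ continuity of the Yang--Mills equations and sharp global gauges in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

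\begin{document}

\begin{abstract}
We prove that, in every dimension, the Yang--Mills equations are preserved under weak $L^1$ convergence of connections whose curvatures are bounded in $L^q$ for some $q>3/2$. Chen and Giron obtained this for weak $L^4$ convergence and $q=2$. The result fails for weak-$*$ convergence of measures. For semisimple structure groups, the convergence hypothesis can always be achieved along a subsequence by a change of gauge. Indeed, every $L^2$ connection of finite energy on a closed manifold has a global gauge in which $\|A\|_{L^{4,\infty}}^4\le C(1+\mathcal{YM}(A))$, and sequences of bounded energy are precompact modulo gauge in $L^p$ for every $p<4$. No smallness or stationarity is assumed. We also prove the weak $L^1$ continuity of the curvature and of the Gau\ss--Codazzi--Ricci equations on the class of $L^2$ connections.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
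\tableofcontents

\section{Introduction}

A connection $A$ with square-integrable coefficients has a distributional curvature $\Omega_A$. If $\Omega_A$ is square-integrable too, the Yang--Mills equations $\DD_A^*\Omega_A=0$ also make sense. We ask which weak limits respect these two non-linear expressions.

Uhlenbeck's Coulomb gauges \cite{U} answer this question where the curvature is small in a scale-invariant norm. For smooth Yang--Mills connections of bounded energy, the monotonicity formula provides such smallness away from a set of codimension four \cite{N,T}. For the related regularity theory of stationary weak solutions, see \cite{MR,TT,CR}. General weak solutions have no monotonicity formula, and stationarity itself may be lost in a weak limit \cite{HLW}.

\subsection{Weak continuity of the Yang--Mills equations}
Chen and Giron \cite[Theorem 2.1]{CG} used compensated compactness to show that a weak $L^4_\loc$ limit of weak Yang--Mills connections with locally bounded energy is Yang--Mills. The div-curl argument needs room in H\"older's inequality. For connections bounded in $L^2$, the quadratic terms are bounded only in $L^1$ and may concentrate. Below $L^2$ they need not be bounded at all.

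Theorem \ref{thm-ym} covers the whole range of exponents, and it also weakens the energy bound. In the case of bounded energy it reads:
\emph{if $L^2_\loc$ weak Yang--Mills connections with locally bounded energy converge weakly in $L^1_\loc$ to an $L^2_\loc$ connection, then the curvatures converge weakly and the limit is Yang--Mills.}
A bound in $L^1$ together with distributional convergence is not enough, even for smooth flat connections.

\subsection{Global gauges and compactness}
A bound in $L^4$ excludes bubbling instantons, in whatever gauge they are written. Our hypothesis has no such cost. For semisimple groups, Theorem \ref{thm-compact} shows that
\emph{every sequence of weak Yang--Mills connections with bounded energy on a closed manifold has a subsequence converging modulo gauge, strongly in $L^p$ for all $p<4$, to a weak Yang--Mills connection.}

Both results rest on Theorem \ref{thm-gauge}, which produces a global gauge $g$ with
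\begin{equation}\label{eq-intro}
\|A^g\|_{L^{4,\infty}(M)}^4\le C\Big(1+\int_M|\Omega_A|^2\Big).
\end{equation}
The closest earlier results concern $SU(2)$-bundles over four-manifolds. There, Petrache and Rivi\`ere \cite{PR1} bounded the $L^{4,\infty}$ norm by some function of the energy, and they recall the easier bound in $L^2$. Wang \cite{W} obtained an $L^{4,\infty}$ bound in a Coulomb gauge. A quantitative Uhlenbeck theorem for simply connected groups in dimension two appears in \cite[\S13.6]{BCHZ}. Estimate \eqref{eq-intro} holds in every dimension and is linear in the energy, although our gauge need not be Coulomb.

In dimensions above four, Petrache and Rivi\`ere \cite{PR2} proved compactness for a class of weak connections defined through four-dimensional slices. They use a pseudo-distance in which the gauge may depend on the slicing. Theorem \ref{thm-compact} applies to all $L^2$ connections with $L^2$ curvature, and it gives norm convergence after one change of gauge.

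\subsection{Curvature and the Gau\ss--Codazzi--Ricci equations}
The curvature is weakly continuous in $L^p$ for $p>2$, provided that it stays bounded as a measure \cite[Proposition 2.3]{CG}. The Gau\ss--Codazzi--Ricci equations are weakly continuous in the same range \cite{CSW,CG}. The case $p=2$ is known for hypersurfaces \cite[Theorem 5.1]{CG}; see also \cite{Li} for surfaces. Some exponents $p\le2$ are reached in \cite{BLS} under an additional compactness assumption. Theorem \ref{thm-curv} shows that
\emph{on $L^2_\loc$ connections, the graph of $A\mapsto\Omega_A$ is sequentially closed for the weak topology of $L^1_\loc\times L^1_\loc$.}
This gives the weak continuity of the Gau\ss--Codazzi--Ricci system for $L^2$ solutions in every dimension and codimension.

\medskip
The precise statements are in \S\ref{sec-setting}. We treat the curvature in \S\ref{sec-curv}, construct the gauges in \S\ref{sec-gauge}, and deduce the results on the Yang--Mills equations in \S\ref{sec-ym}. Isometric immersions and the examples showing sharpness are in \S\ref{sec-ext}. Appendix \ref{app} verifies gauge covariance at the regularity we use.

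\section{Setting and Main Theorems}\label{sec-setting}

\subsection{Connections and gauges}
Let $M$ be a smooth connected Riemannian manifold of dimension $n\ge2$, without boundary. Let $G\subset O(m)$ be a compact Lie group with Lie algebra $\mathfrak g$, and let $P$ be a principal $G$-bundle over $M$ with a smooth reference connection $\tn$. We identify the connection $\tn+A$ with the $\Ad(P)$-valued one-form $A$. A gauge transformation $g$, that is, a section of $P\times_GG$, acts by
\[
A^g=g^{-1}\tn g+g^{-1}Ag .
\]
For $A\in L^2_\loc$, the curvature $\Omega_A=\Omega_{\tn}+\DD_{\tn}A+A\wedge A$ is a distribution.

Let $1<q\le2$ and $q'=q/(q-1)$. For $A\in L^{q'}_\loc$ with $\Omega_A\in L^q_\loc$, and for $J\in L^1_\loc$, the equation $\DD_A^*\Omega_A=J$ means that
\begin{equation}\label{eq-weak}
\int_M\langle\Omega_A,\DD_A\phi\rangle=\int_M\langle J,\phi\rangle
\end{equation}
for all smooth compactly supported $\Ad(P)$-valued one-forms $\phi$. If $J=0$, we call $A$ a \emph{weak Yang--Mills connection}.

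We write $\mathcal{YM}(A)=\int_M|\Omega_A|^2$ and $\|f\|_{L^{4,\infty}}^4=\sup_{\lambda>0}\lambda^4|\{|f|>\lambda\}|$. The letters $E\Subset E'\Subset M$ denote open sets. When $M$ is closed, one may take $E=E'=M$.

\subsection{The Yang--Mills equations}

\begin{thm}\label{thm-ym}
Let $\frac32<q\le2$ and $A_k,A\in L^{q'}_\loc$. Suppose that
\[
A_k\weak A\ \text{ weakly in }L^1_\loc,\qquad
\sup_k\|\Omega_{A_k}\|_{L^q(E)}<\infty\ \text{ for all }E\Subset M,
\]
and that $\DD_{A_k}^*\Omega_{A_k}=J_k$, where $J_k\weak J$ weakly in $L^1_\loc$. Then $\Omega_{A_k}\weak\Omega_A$ weakly in $L^q_\loc$, and $\DD_A^*\Omega_A=J$. In particular, if the $A_k$ are weak Yang--Mills connections, then so is $A$.
\end{thm}

Membership of $L^{q'}_\loc$ is part of the definition of a weak solution. No uniform bound in that space is assumed.

\begin{thm}\label{thm-compact}
Let $\mathfrak g$ be semisimple and $1<q\le2$. Let $A_k\in L^2(E')$ satisfy $\sup_k\|\Omega_{A_k}\|_{L^q(E')}<\infty$. Then, along a subsequence, there are gauge transformations $g_k\in W^{1,2}(E)$ and a connection $B$ such that
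\[
A_k^{g_k}\to B\ \text{ in }L^p(E)\text{ for all }p<2q,\qquad
\Omega_{A_k^{g_k}}\weak\Omega_B\ \text{ weakly in }L^q(E).
\]
If $q>\frac32$ and the $A_k\in L^{q'}_\loc$ are weak Yang--Mills connections, then so is $B$.
\end{thm}

\begin{thm}\label{thm-gauge}
Let $\mathfrak g$ be semisimple and $1<q\le2$. For every $A\in L^2(E')$ with $\Omega_A\in L^q(E')$, there is a gauge transformation $g\in W^{1,2}(E)$ such that
\begin{align}
\|A^g\|_{L^{2q}(E)}^{2q}&\le C\int_{E'}(1+|\Omega_A|^q)&&\text{if }q<2,\label{eq-g1}\\
\|A^g\|_{L^{4,\infty}(E)}^{4}&\le C\int_{E'}(1+|\Omega_A|^2)&&\text{if }q=2.\label{eq-g2}
\end{align}
The constant $C$ depends only on $M$, $P$, $\tn$, $E$, $E'$ and $q$.
\end{thm}

\subsection{Curvature and isometric immersions}

\begin{thm}\label{thm-curv}
Let $A_k,A\in L^2_\loc$ and $\Omega_{A_k}\in L^1_\loc$. If $A_k\weak A$ and $\Omega_{A_k}\weak F$, both weakly in $L^1_\loc$, then $F=\Omega_A$.
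\end{thm}

Fix a smooth local orthonormal frame $e_1,\dots,e_n$ of $M$. Its Levi-Civita form, a second fundamental form and a normal connection make up the blocks of an $\so(N)$-valued one-form $\omega$. The Gau\ss--Codazzi--Ricci equations are the blocks of
\begin{equation}\label{eq-gcr}
\dd\omega+\omega\wedge\omega=\widetilde\Omega,
\end{equation}
where $\widetilde\Omega$ is the ambient curvature form; see \cite[\S2.4]{CG}. A \emph{Darboux frame} of an isometric map $u:M\to\R^N$ is an $SO(N)$-valued map $X$ whose first $n$ columns are the vectors $\dd u(e_i)$. Its connection form is $\omega=X^{-1}\dd X$.

\begin{cor}\label{cor-gcr}
{\rm(i)} Let $\omega_k\in L^2_\loc$ solve \eqref{eq-gcr} with right-hand sides $\widetilde\Omega_k$. If $\omega_k\weak\omega$ and $\widetilde\Omega_k\weak\widetilde\Omega$ weakly in $L^1_\loc$, and $\omega\in L^2_\loc$, then $\omega$ solves \eqref{eq-gcr}.

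{\rm(ii)} Let $N\ge n+3$, and let isometric maps $u_k:M\to\R^N$ converge to $u$ weakly in $W^{2,2}_\loc$. On each small ball, a subsequence has Darboux frames converging weakly in $W^{1,2}$ to a Darboux frame of $u$. Their connection forms converge weakly in $L^2$. These forms and their limit solve \eqref{eq-gcr} with $\widetilde\Omega=0$.
\end{cor}

Part (ii) assumes no bound on the normal connections. It treats the quadratic term of the Ricci equation left open in \cite[Remark 5.1]{CG}, which is present only when $N\ge n+3$. In codimension two, we obtain (ii) only after regarding $\R^{n+2}$ as a subspace of $\R^{n+3}$.

\subsection{Method}
We use parallel transport along segments in place of the div-curl lemma. It is continuous under weak $L^1$ convergence, by an averaging effect of the kind found in \cite{GLPS}. It also determines the curvature, through the classical variation formula (see e.g.\ \cite{Gr}).

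To construct gauges we average parallel transports, as Tao and Tian \cite{TT} did for small curvature. We do so at all scales, with weights adapted to the curvature. A random superposition of these averages is a classifying map for the bundle, in the spirit of \cite{NR}, whose gradient is controlled in $L^{2q}$. We lift this map by the singular projection of Hardt and Lin \cite{HL}. Their random translation suffices for $q<2$. To reach $q=2$ we replace it by a random lacunary series.

\section{Weak Continuity of the Curvature: Proof of Theorem \ref{thm-curv}}\label{sec-curv}

The statement is local. In this section, $Q\subset\R^n$ is a ball and connections are written $\dd+A$, with $A$ taking values in $\so(m)$. We repeatedly use the following consequence of the Dunford--Pettis and Egorov theorems on finite measure spaces:
\begin{equation}\label{eq-product}
f_k\weak f\text{ in }L^1,\quad h_k\to h\text{ boundedly in measure}\quad\Longrightarrow\quad f_kh_k\weak fh\text{ in }L^1.
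\end{equation}

\subsection{Parallel transport}
For $x,y\in Q$ and $t\in[0,1]$, put $z_t=y+t(x-y)$. A change of variables, in $x$ if $t\ge\frac12$ and in $y$ otherwise, gives
\begin{equation}\label{eq-segment}
\int_Q\int_Q|f(z_t)|\,\dd x\,\dd y\le2^n|Q|\int_Q|f|.
\end{equation}
Let $A\in L^1(Q)$. Then $a(t)=A_{z_t}(x-y)$ is integrable on $(0,1)$ for almost every $(x,y)$. Let $h(t)\in SO(m)$ solve $h'=-ah$ with $h(0)=1$. The parallel transports along the segment are
\[
T(x,y)=h(1),\qquad T(z_t,y)=h(t),\qquad T(x,z_t)=h(1)h(t)^{-1}.
\]

\begin{lem}\label{lem-transport}
If $A_k\weak A$ weakly in $L^1(Q)$, then $h_k(t)\to h(t)$ in measure on $Q\times Q$, for each $t\in[0,1]$.
\end{lem}

\begin{proof}
\textbf{1.} Let $\mathcal R_tf(x,y)=\int_0^tf(z_\tau)\,\dd\tau$. Extend $f\in L^2(Q)$ by zero, put $\xi=x-y$, and apply Plancherel's theorem in $y$. This gives
\[
\|\mathcal R_tf\|_{L^2(Q\times Q)}^2\le C\int_{\R^n}|\hat f(\eta)|^2\Big(\int_{|\xi|\le\operatorname{diam}Q}\Big|\int_0^te^{i\tau\xi\cdot\eta}\,\dd\tau\Big|^2\dd\xi\Big)\dd\eta.
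\]
The bracket is bounded and tends to zero as $|\eta|\to\infty$. For a weakly null sequence in $L^2(Q)$, the Fourier transforms tend to zero pointwise and boundedly. Hence $\mathcal R_t:L^2(Q)\to L^2(Q\times Q)$ is compact.

A weakly null sequence in $L^1(Q)$ is equi-integrable. It is therefore the sum of a uniformly bounded sequence and a sequence of arbitrarily small $L^1$ norm. By \eqref{eq-segment}, its image under $\mathcal R_t$ is precompact in $L^1$, and so tends to zero in norm. Consequently
\[
b_k(t):=\int_0^t(a_k-a)\,\dd\tau\to0\quad\text{in }L^1(Q\times Q)
\]
for each $t$. By dominated convergence, $b_k\to0$ in $L^1(Q\times Q\times(0,1))$ as well.

\textbf{2.} We have $\big(h_k^{-1}(1-b_k)h\big)'=h_k^{-1}(b_ka-a_kb_k)h$. Therefore
\[
|h_k(t)-h(t)|\le|b_k(t)|+\int_0^1(|a_k|+|a|)|b_k|\,\dd\tau.
\]
Fix $K>0$. Outside a set of pairs $(x,y)$ of measure at most $C/K$, we have $\int_0^1(|a_k|+|a|)\le K$, and thus $|b_k|\le K$. By \eqref{eq-segment}, the functions $|a_k|+|a|$ are equi-integrable on $Q\times Q\times(0,1)$. So $(|a_k|+|a|)\min(K,|b_k|)\to0$ in $L^1$. Letting $k\to\infty$ and then $K\to\infty$ proves the lemma.
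\end{proof}

\subsection{Curvature through parallel transport}
Let $A$ and $F$ be a one-form and a two-form in $L^1(Q)$. We call the pair $(A,F)$ \emph{compatible} if, for each $i$, in the sense of distributions on $Q\times Q$,
\begin{equation}\label{eq-lasso}
\partial_{x_i}T(x,y)+A_i(x)T(x,y)=L_i(x,y):=\int_0^1t\,T(x,z_t)F_{z_t}(x-y,\partial_i)T(z_t,y)\,\dd t.
\end{equation}
Theorem \ref{thm-curv} follows by applying (b), (a) and (c) of the next lemma, in that order.

\begin{lem}\label{lem-lasso}
{\rm(a)} Weak $L^1$ limits of sequences of compatible pairs are compatible.

{\rm(b)} If $A\in L^2(Q)$ and $\Omega_A\in L^1(Q)$, then $(A,\Omega_A)$ is compatible.

{\rm(c)} If $A\in L^2(Q)$ and $(A,F)$ is compatible, then $F=\Omega_A$.
\end{lem}

\begin{proof}
(a) By \eqref{eq-segment}, $F_k(z_t)\weak F(z_t)$ in $L^1(Q\times Q\times(0,1))$. Lemma \ref{lem-transport} and \eqref{eq-product} then let us pass to the limit in every term of \eqref{eq-lasso}.

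(b) Suppose first that $A$ is smooth. The quantity $\gamma(t)=\partial_{x_i}h(t)+tA_i(z_t)h(t)$ satisfies
\[
\gamma'+a\gamma=t\,(\Omega_A)_{z_t}(x-y,\partial_i)\,h,\qquad\gamma(0)=0.
\]
Variation of constants gives \eqref{eq-lasso}. In general, $\dd A=\Omega_A-A\wedge A\in L^1$. On smaller balls, the mollifications of $A$ therefore converge in $L^2$, and their curvatures converge in $L^1$. Now apply (a).

(c) Let $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$ be a standard mollifier. On a smaller ball, set
\[
w_j(x)=\int\partial_j\rho_\delta(x-y)\,T(x,y)\,\dd y,\qquad
f_{ij}(x)=\int\partial_j\rho_\delta(x-y)\,L_i(x,y)\,\dd y.
\]
We use \eqref{eq-lasso} and antisymmetrise. The second derivatives of $\rho_\delta$ cancel, which leaves
\begin{equation}\label{eq-w}
\partial_iw_j-\partial_jw_i+A_iw_j-A_jw_i=f_{ij}-f_{ji}.
\end{equation}
Substitute $y=x-\delta\xi$. Since $\int\partial_j\rho=0$,
\begin{align*}
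w_j(x)&=-\int\partial_j\rho(\xi)\int_0^1A_{z_t}(\xi)\,T(z_t,y)\,\dd t\,\dd\xi,\\
f_{ij}(x)&=\int\partial_j\rho(\xi)\int_0^1t\,T(x,z_t)F_{z_t}(\xi,\partial_i)T(z_t,y)\,\dd t\,\dd\xi.
\end{align*}
Let $\delta\to0$, and regard the integrands as functions of $(x,\xi,t)$. Then $A_{z_t}\to A_x$ in $L^2$ and $F_{z_t}\to F_x$ in $L^1$. The transports differ from $1$ by at most $C\delta\int_0^1|A_{z_\tau}|\,\dd\tau$, so they tend to $1$ boundedly in measure. As $\int\xi_l\,\partial_j\rho=-\delta_{jl}$, we obtain $w_j\to A_j$ in $L^2$ and $f_{ij}\to\frac12F_{ij}$ in $L^1$. The limit of \eqref{eq-w} is $\Omega_A=F$.
\end{proof}

\section{Global Gauges: Proof of Theorem \ref{thm-gauge}}\label{sec-gauge}

Constants in this section do not depend on the connection.

\subsection{An averaged frame on a ball}
Let $Q\subset\R^n$ be a ball of radius $s$, and put $If(x)=\int_Q|f(z)||x-z|^{1-n}\,\dd z$. Polar coordinates about $x$ give, as in \cite[Lemma 7.16]{GT},
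\begin{equation}\label{eq-riesz}
\fint_Q\int_0^1|x-y||f(z_t)|\,\dd t\,\dd y\le C\,If(x),\qquad
\Big|w(x)-\fint_Qw\Big|\le C\,I(\dd w)(x)
\end{equation}
almost everywhere, for $f\in L^1(Q)$ and $w\in W^{1,1}(Q)$. For matrix-valued $u$ we write $\DD_Au=\dd u+Au$.

\begin{lem}\label{lem-ball}
Let $A\in L^2(Q)$ be $\so(m)$-valued, with $\Omega_A\in L^1(Q)$. There is $u\in W^{1,1}(Q,\R^{m\times m})$, of operator norm at most $1$, such that almost everywhere
\[
|\DD_Au|\le C\,I\Omega_A,\qquad|u^tu-1|\le C\,I(I\Omega_A).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem-lasso}(b), for almost every $y$ we have $T(\cdot,y)\in W^{1,1}(Q)$ and $\DD_AT(\cdot,y)=L(\cdot,y)$. By \eqref{eq-segment}, we can choose such a point $y_0$ for which $u_0=T(\cdot,y_0)$ satisfies $\int_Q|\DD_Au_0|\le Cs\int_Q|\Omega_A|$. Define
\[
u(x)=\fint_QT(x,y)u_0(y)\,\dd y.
\]
Then $\DD_Au(x)=\fint_QL(x,y)u_0(y)\,\dd y$, and \eqref{eq-riesz} gives the first estimate.

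Differentiating $T(x,z_t)u_0(z_t)$ in $t$ shows that, for almost every $(x,y)$,
\[
|u_0(x)-T(x,y)u_0(y)|\le2s\int_0^1|\DD_Au_0|(z_t)\,\dd t.
\]
Since $u_0^tu_0=1$, it follows from \eqref{eq-segment} that
\[
\Big|\fint_Qu^tu-1\Big|\le2\fint_Q|u-u_0|\le Cs^2\fint_Q|\Omega_A|\le C\inf_QI(I\Omega_A).
\]
Finally, $\dd(u^tu)=(\DD_Au)^tu+u^t\DD_Au$ is bounded by $C\,I\Omega_A$. We conclude by applying \eqref{eq-riesz} to $w=u^tu$.
\end{proof}

\subsection{A classifying map with controlled gradient}\label{sub-class}
Let $\mathcal E\to M$ be a smooth Euclidean vector bundle of rank $m$. Let $\DD$ be a metric connection on $\mathcal E$ with coefficients in $L^2(E')$. Suppose that its curvature is a function bounded pointwise by $f\in L^q(E')$, where $f\ge1$.

After multiplying the metric of $M$ by a constant, we may assume that the unit balls centred in $E$ lie in $E'$ and carry uniformly bi-Lipschitz normal coordinates. For $x\in E$ and $j\ge0$, define
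\begin{gather*}
\kappa_j(x)=2^{j(n-2)}\int_{E'}\frac{f(z)\,\dd z}{(1+2^j\operatorname{dist}(x,z))^{n+1}},\qquad\alpha_j=\min(1,\kappa_j),\\
v^2=1+\sup_j4^j\kappa_j,\qquad\mu=\sup_j2^j\alpha_j.
\end{gather*}
The function $\kappa_j$ measures the curvature at scale $2^{-j}$. The definition and the Hardy--Littlewood maximal theorem give
\begin{equation}\label{eq-kappa}
|\dd\kappa_j|\le C2^j\kappa_j,\qquad\kappa_j\le8\kappa_{j+1},\qquad\kappa_0\ge c>0,\qquad\int_Ev^{2q}\le C\int_{E'}f^q.
\end{equation}
Since $2^j\alpha_j\le\min(2^j,2^{-j}v^2)$, we also have
\begin{equation}\label{eq-alpha}
c\le\mu\le v,\qquad\sum_j2^j\alpha_j\le\sqrt\mu\,\sum_j\min(2^j,2^{-j}v^2)^{1/2}\le C\sqrt{\mu v}.
\end{equation}

\begin{prop}\label{prop-class}
Let $N=m+10$. There are a $W^{1,2}$ section $\Phi$ of $\operatorname{Hom}(\R^N,\mathcal E)$ over $E$ and a function $\Gamma\ge1$ such that
\[
\Phi\Phi^t=1,\qquad|\DD\Phi|\le C\,\Gamma\sqrt{\mu v},\qquad\int_E\Gamma^5v^{2q}\le C\int_{E'}f^q.
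\]
\end{prop}

\begin{proof}
\textbf{1.} Put $\Theta_j=\sum_{i\ge j}\kappa_i$ and $H_j=\sum_{i\ge j}2^i\kappa_i\le2v^2$. By \eqref{eq-kappa}, $\Theta_j\in W^{1,1}(E)$, with $|\dd\Theta_j|\le CH_j$ and $\Theta_j\le8\Theta_{j+1}$. Also, $\Theta_j\downarrow0$ almost everywhere.

For each $j$, choose a family $\mathcal Q_j$ of balls of radius $2^{-j}$ centred in $E$, with uniformly bounded overlap, whose concentric halves cover $E$. For $Q\in\mathcal Q_j$, let $\eta_Q\in C_c^\infty(Q,[0,1])$ equal $1$ on the half ball, with $|\dd\eta_Q|\le C2^j$.

We apply Lemma \ref{lem-ball} in normal coordinates and an orthonormal trivialization. It gives a section $u_Q$ of $\operatorname{Hom}(\R^m,\mathcal E)$ over $Q$ with
\begin{equation}\label{eq-uq}
|\DD u_Q|\le CH_j,\qquad|u_Q^tu_Q-1|\le C_0\Theta_j\qquad\text{on }Q\cap E.
\end{equation}
To see this, compare kernels at distance $r\le2^{1-j}$. The kernel of $I$ is at most $C\sum_{i\ge j}2^{i(n-1)}(1+2^ir)^{-n-1}$. The kernel of $I\circ I$ is at most $Cr^{2-n}$ if $n\ge3$, and at most $C\log(2^{2-j}/r)$ if $n=2$. In both cases it is bounded by $C\sum_{i\ge j}2^{i(n-2)}(1+2^ir)^{-n-1}$.

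\textbf{2.} Fix $\epsilon=\min(1,c,1/(2C_0))$, with $c$ as in \eqref{eq-kappa}. Let $\zeta:\R\to[0,1]$ be smooth, supported in $[\epsilon/64,\epsilon]$, and equal to $1$ on $[\epsilon/32,\epsilon/2]$. Define
\[
\chi_j=\zeta(\Theta_j)\sqrt{\kappa_j},\qquad\sigma_Q=\chi_j\eta_Qu_Q\quad(Q\in\mathcal Q_j).
\]
We claim that, summing over all balls of all scales,
\begin{equation}\label{eq-frames}
\sum_Q\sigma_Q\sigma_Q^t\ge\frac{\epsilon}{64},\qquad\sum_Q|\sigma_Q|^2\le C,\qquad\sum_Q|\DD\sigma_Q|^2\le C\mu v\qquad\text{a.e.\ in }E.
\end{equation}

Fix a point. Let $j_1$ be the first index with $\Theta_{j_1}\le\epsilon/2$, and let $j_2$ be the first with $\Theta_{j_2}<\epsilon/32$. Then $j_1\ge1$, so $\Theta_{j_1}>\epsilon/16$. Hence $\sum_j\chi_j^2\ge\Theta_{j_1}-\Theta_{j_2}\ge\epsilon/32$. By \eqref{eq-uq}, $u_Qu_Q^t\ge\frac12$ wherever $\sigma_Q\ne0$. This proves the first inequality. The second follows from
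\begin{equation}\label{eq-tele}
\sum_{j:\,\Theta_j\le\epsilon}\kappa_j\le\epsilon.
\end{equation}

Where $\epsilon/64\le\Theta_j\le\epsilon$, we have $\kappa_i=\alpha_i$ for all $i\ge j$. There, \eqref{eq-alpha} gives $2^j\epsilon/64\le H_j\le C\sqrt{\mu v}$, and hence
\[
|\DD\sigma_Q|\le C\sqrt{\kappa_j}\,(2^j+H_j)\mathbf 1_Q\le C\sqrt{\kappa_j\mu v}\,\mathbf 1_Q.
\]
Elsewhere $\DD\sigma_Q=0$. The third inequality now follows from \eqref{eq-tele}.

\textbf{3.} Let $Z_Q$ be independent $m\times N$ matrices with independent standard Gaussian entries, and put $U=\sum_Q\sigma_QZ_Q$. By \eqref{eq-frames}, and because the coefficients of $\DD$ are in $L^2$, this series converges in $L^2(\PP;W^{1,2}(E))$. Let $\mathsf s$ be the least singular value of $U$, and put
\[
\Gamma=1+\frac{|\DD U|}{\mathsf s\sqrt{\mu v}}.
\]

At almost every point, $\DD U$ is a centred Gaussian, so $\EE|\DD U|^{10}\le C(\mu v)^5$. Moreover, $U$ has the law of $(\sum_Q\sigma_Q\sigma_Q^t)^{1/2}Z$, where $Z$ is a standard Gaussian matrix. Thus $\EE\,\mathsf s^{-10}\le C\,\EE(\operatorname{tr}(ZZ^t)^{-1})^5$. Each diagonal entry of $(ZZ^t)^{-1}$ is the reciprocal of a $\chi^2$ variable with $N-m+1=11$ degrees of freedom, so this expectation is finite. By Cauchy--Schwarz, $\EE\,\Gamma^5\le C$.

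We fix a sample with $\int_E\Gamma^5v^{2q}\le C\int_Ev^{2q}$ and $\mathsf s>0$ almost everywhere. For $\delta>0$, the map $U\mapsto\Phi_\delta=(UU^t+\delta)^{-1/2}U$ is smooth and $O(m)$-equivariant. It is a block of the polar factor of the matrix $(U,\sqrt\delta\,1)$, so its derivative is at most $C(\mathsf s^2+\delta)^{-1/2}$. Equivariance gives
\[
|\DD\Phi_\delta|\le C|\DD U|/\mathsf s\le C\,\Gamma\sqrt{\mu v}\in L^2(E).
\]
The limit $\Phi=\lim_{\delta\to0}\Phi_\delta$ has the required properties.
\end{proof}

\subsection{Singular lifting}
Write $\dz{t}=\operatorname{dist}(t,\Z)$. For $y\in\R^\nu$ with $\nu\ge4$, let $\mathsf d(y)$ be the fourth smallest of the numbers $\dz{y_i}$. Equivalently,
\[
\mathsf d(y)=\min_{\#\mathcal I=4}\ \max_{i\in\mathcal I}\dz{y_i}.
\]
The next lemma is a bundle version of the projection in \cite[\S6]{HL}.

\begin{lem}\label{lem-lift}
Let $\pi:\mathcal V\to Y$ be a smooth fibre bundle with compact $2$-connected fibre, and let $Y_0\subset Y$ be compact. There are an embedding $Y\subset\R^\nu$ and a constant $C$ with the following property. Let $\varphi\in W^{1,2}(E,Y_0)$ and $\beta\in W^{1,2}(E,[0,1]^\nu)$. Suppose that $\mathsf d(\varphi+\beta)>0$ almost everywhere and that
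\[
R:=\frac{|\dd\varphi|+|\dd\beta|}{\mathsf d(\varphi+\beta)}\in L^2(E).
\]
Then there is $\Psi\in W^{1,2}(E,\mathcal V)$ with $\pi\circ\Psi=\varphi$ and $|\dd\Psi|\le CR$.
\end{lem}

\begin{proof}
\textbf{1.} Embed $\mathcal V$ and $Y$ in Euclidean spaces. Horizontal lifting of short geodesics gives a smooth map $\tau(y,w)\in\pi^{-1}(y)$, defined for $y$ near $Y_0$ and $\pi(w)$ near $y$.

Let $K$ be the union of the closed unit cubes centred at points of $\Z^\nu$ that meet $Y_0+[0,1]^\nu$. After dilating the embedding of $Y$, the nearest point projection $\varrho:K\to Y$ is well defined and continuous. We may also assume that $\tau$ is defined and Lipschitz on the compact set $\{y\in Y_0,\ |\pi(w)-y|\le5\sqrt\nu\}$.

Since the fibre is $2$-connected, $\varrho$ lifts continuously to $\mathcal V$ over the $3$-skeleton $K^3$. Approximating this lift, we obtain a Lipschitz map $\sigma:K^3\to\mathcal V$ with $|\pi\circ\sigma-\varrho|\le1$.

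\textbf{2.} Let $[t]=\max(-1,\min(1,t))$ and $0\le\delta\le\frac12$. On the cube with centre $c\in\Z^\nu$, set
\[
r_\delta(y)_i=c_i+\frac12\Big[\frac{y_i-c_i}{\max(\delta,\mathsf d(y))}\Big].
\]
For $\delta>0$ these formulas agree on common faces. They define a Lipschitz map that preserves each cube, with pointwise Lipschitz constant at most $C/\mathsf d(y)$. Where $\mathsf d(y)>0$, we have $r_\delta(y)\to r_0(y)$. The point $r_0(y)$ lies in the $3$-skeleton, because at most three coordinates satisfy $|y_i-c_i|<\mathsf d(y)$.

Letting $\delta\to0$ shows that $\psi=r_0(\varphi+\beta)$ belongs to $W^{1,2}(E,K^3)$, with $|\dd\psi|\le CR$. Since $|\psi-\varphi|\le2\sqrt\nu$, we have $|\pi(\sigma(\psi))-\varphi|\le5\sqrt\nu$. We take $\Psi=\tau(\varphi,\sigma(\psi))$.
\end{proof}

\subsection{Choice of the perturbation}
We keep the functions $\alpha_j$, $\mu$, $v$ and $\Gamma$ of \S\ref{sub-class}, and put $b=\Gamma\sqrt{\mu v}$. Let $\theta_i\in[0,1]$ and $\theta_{ij}\in\R/2\pi\Z$ be independent and uniformly distributed. Define
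\begin{equation}\label{eq-W}
W_i(x)=\theta_i+\sum_{j\ge0}\alpha_j(x)\sin\theta_{ij}.
\end{equation}
By \eqref{eq-kappa} and \eqref{eq-alpha}, every sample satisfies $W_i\in W^{1,2}(E)$ and $|\dd W_i|\le Cb$.

\begin{lem}\label{lem-random}
Let $\gamma_1,\dots,\gamma_4:E\to\R$ be measurable, and let $R=b/\max_{1\le i\le4}\dz{W_i-\gamma_i}$. Then $\EE R^p\le C_pb^p$ pointwise for $0<p<4$. If $\mathcal J=\int_E\Gamma^5v^4$ is finite, then
\[
\PP\big(\|R\|_{L^{4,\infty}(E)}^4>t\big)\le C\mathcal J/t\qquad\text{for all }t>0.
\]
\end{lem}

\begin{proof}
Conditionally on the $\theta_{ij}$, the denominator of $R$ is less than $r$ with probability at most $(2r)^4$. This gives the first assertion, also in conditional form. For the second, we move all the phases by an auxiliary parameter and use the maximal theorem in that parameter.

\textbf{1.} Replace $\theta_{ij}$ by $\theta_{ij}+2^ja_i$, where $a\in[0,1]^4$ is a further independent uniform variable. This does not change the law of $R$. We now write $W_i(x,a_i)$, and put $w_i=|\partial_{a_i}W_i|$ and $w=\min_iw_i$. By \eqref{eq-alpha} and the bound $\sum_j2^{3j/2}\alpha_j\le Cv^{3/2}$, there is $C_1\ge1$ such that
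\begin{equation}\label{eq-holder}
w_i\le C_1\sqrt{\mu v},\qquad|\partial_{a_i}W_i(x,a_i)-\partial_{a_i}W_i(x,a_i')|\le C_1v^{3/2}|a_i-a_i'|^{1/2}.
\end{equation}
Fix $x$ and $a_i$, and choose $j$ with $2^j\alpha_j(x)=\mu(x)$. Conditionally on the other phases, $\partial_{a_i}W_i$ is a constant plus $\mu$ times the cosine of a uniform angle. Hence
\begin{equation}\label{eq-small}
\PP(w_i\le r)\le C(r/\mu)^{1/2},\qquad\EE\,w^{-1/3}\le C\mu^{-1/3}.
\end{equation}
We split the level set $\{R>\lambda\}$ according to the threshold $\Lambda=8C_1^2bv^3w^{-3}$.

\textbf{2.} For every $\lambda>0$,
\[
\lambda^4\big|\{R>\lambda,\ \lambda<\Lambda\}\big|\le\int_ER^{4-1/9}\Lambda^{1/9}.
\]
The function $\Lambda$ does not depend on the $\theta_i$. By the first assertion and \eqref{eq-small}, the expectation of the right-hand side is at most $C\int_Eb^4(v/\mu)^{1/3}\le C\mathcal J$. Markov's inequality gives the required bound for this part.

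\textbf{3.} Let $l\in\N^4$, where $\N=\{0,1,\dots\}$, and write $|l|=\sum_il_i$. Call $a^*\in[-1,2]^4$ a \emph{zero of type $l$} for $x$ if, for each $i$,
\[
W_i(x,a_i^*)-\gamma_i(x)\in\Z,\qquad2^{-l_i-1}C_1b(x)<w_i(x,a_i^*)\le2^{-l_i}C_1b(x).
\]
Define a measure on $\R^4$, independent of $a$, by
\[
\mathfrak m_l(\Sigma)=\int_E\#\{a^*\in\Sigma:\ a^*\text{ is a zero of type }l\text{ for }x\}\,\dd x.
\]
For a $C^1$ function $h$ and a Borel set $\Sigma\subset\R$, the area formula gives
\[
\int_0^1\#\{t\in\Sigma:h(t)+\theta\in\Z\}\,\dd\theta=\int_\Sigma|h'|.
\]
We apply this to each $\theta_i$, use independence in $i$, and then use \eqref{eq-small} for the largest $l_i$. This yields
\begin{equation}\label{eq-mass}
\begin{aligned}
\EE\,\mathfrak m_l(\R^4)&\le C\int_E\prod_{i=1}^4\Big(2^{-l_i}b\ \PP(w_i\le2^{-l_i}C_1b)\Big)\\
&\le C\,2^{-|l|-|l|/8}\int_Eb^4(b/\mu)^{1/2}\le C\,2^{-|l|-|l|/8}\mathcal J.
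\end{aligned}
\end{equation}

\textbf{4.} Suppose that $R(x)>\lambda\ge\Lambda(x)$, and put $r_i=2b/(\lambda w_i)$. Then $r_i\le w_i^2/(4C_1^2v^3)\le1$. By \eqref{eq-holder}, the derivative of $W_i(x,\cdot)$ on $[a_i-r_i,a_i+r_i]$ differs from its value at $a_i$ by at most $w_i/2$. So $W_i$ moves by at least $b/\lambda$ in each direction on this interval.

Since $\dz{W_i(x,a_i)-\gamma_i(x)}<b/\lambda$ for each $i$, there is a zero $a^*$ with $|a_i^*-a_i|\le r_i$ and $w_i(x,a_i^*)\in[w_i/2,3w_i/2]$. If $l$ is its type, then $|a_i^*-a_i|\le6\cdot2^{l_i}/\lambda$.

Let $\mathcal M_l$ be the centred maximal operator over boxes with sides proportional to $(2^{l_1},\dots,2^{l_4})$. We have shown that
\[
\sup_{\lambda>0}\lambda^4\big|\{R>\lambda\ge\Lambda\}\big|\le C\sum_l2^{|l|}\mathcal M_l\mathfrak m_l(a).
\]
By a linear change of variables, $\mathcal M_l$ has weak type $(1,1)$ with a constant independent of $l$. Together with \eqref{eq-mass}, this gives
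\[
\PP\big(2^{|l|}\mathcal M_l\mathfrak m_l(a)>2^{-|l|/16}t\big)\le C\,2^{-|l|/16}\mathcal J/t.
\]
Summing over $l$ and combining with Step 2 proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm-gauge}}

\begin{proof}
\textbf{1.} Let $S$ be the simply connected Lie group with Lie algebra $\mathfrak g$. It is compact by Weyl's theorem, and $\pi_2(S)=0$ by Cartan's theorem. The adjoint action of $G$ lifts to an action on $S$ by automorphisms. Fix a faithful orthogonal representation of $S\rtimes G$, and denote its dimension again by $m$. Put
\[
\mathcal E=P\times_G\R^m,\qquad\mathcal S=P\times_GS\subset O(\mathcal E).
\]
The Lie algebra bundle of $\mathcal S$ is $\Ad(P)$, which thereby becomes a $\tn$-parallel subbundle of $\so(\mathcal E)$.

Thus $\DD=\tn+A$ is a metric connection on $\mathcal E$. Its curvature differs from the image of $\Omega_A$ by a fixed smooth form, so we may take $f=C(1+|\Omega_A|)$ in \S\ref{sub-class}. A section $g$ of $\mathcal S$ projects to a gauge transformation of $P$, which sends $A$ to $g^{-1}\tn g+g^{-1}Ag$. It therefore suffices to find a suitable section of $\mathcal S$.

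\textbf{2.} Let $\mathcal V=\{\Phi\in\operatorname{Hom}(\R^N,\mathcal E):\Phi\Phi^t=1\}$. The bundle $\mathcal S$ acts freely on the fibres of $\mathcal V$. The quotient $Y$ is a manifold, and $\pi:\mathcal V\to Y$ is a fibre bundle with fibre $S$. Let $Y_0$ be the part of $Y$ over $\overline E$, and embed $Y$ in $\R^\nu$ as in Lemma \ref{lem-lift}. None of these objects depends on $A$.

Take $\Phi$ from Proposition \ref{prop-class}, and put $\varphi=\pi\circ\Phi$. Since $A\Phi$ is tangent to the fibres of $\pi$,
\[
|\dd\varphi|\le C(1+|\DD\Phi|)\le Cb.
\]

\textbf{3.} For $1\le i\le\nu$, let $\beta_i=\dz{W_i}$, with $W_i$ as in \eqref{eq-W}. Then $|\dd\beta|\le Cb$ and $\dz{\varphi_i+\beta_i}\ge\min_\pm\dz{W_i\pm\varphi_i}$. Hence $R_*=b/\mathsf d(\varphi+\beta)$ is bounded by the maximum of a fixed finite number of functions of the kind considered in Lemma \ref{lem-random}.

By that lemma, we can choose a sample for which $\|R_*\|_{L^{2q}}^{2q}$ (if $q<2$) or $\|R_*\|_{L^{4,\infty}}^4$ (if $q=2$) is at most
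\[
C\int_E\Gamma^5v^{2q}\le C\int_{E'}f^q.
\]
Lemma \ref{lem-lift} now gives a section $\Psi$ of $\mathcal V$ with $\pi\circ\Psi=\pi\circ\Phi$ and $|\tn\Psi|\le CR_*$. Then $g=\Phi\Psi^t$ is a $W^{1,2}$ section of $\mathcal S$, and $\Phi=g\Psi$. Differentiating this identity gives
\[
A^g\Psi=g^{-1}\DD\Phi-\tn\Psi.
\]
Therefore $|A^g|\le CR_*$, which proves \eqref{eq-g1} and \eqref{eq-g2}.
\end{proof}

\section{The Yang--Mills Equations: Proofs of Theorems \ref{thm-compact} and \ref{thm-ym}}\label{sec-ym}

\subsection{Compactness modulo gauge}

\begin{proof}[Proof of Theorem \ref{thm-compact}]
\textbf{1.} Choose $E\Subset E_1\Subset E'$. By Theorem \ref{thm-gauge}, the $A_k$ are gauge equivalent on $E_1$ to connections $B_k$ that are bounded in $L^p(E_1)$ for every $p<2q$. Along a subsequence, $B_k\weak B$ in all these spaces. For $2<p<2q$, Lemma \ref{lem-cov}(i) shows that
\[
\DD_{\tn}B_k=\Omega_{B_k}-\Omega_{\tn}-B_k\wedge B_k
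\]
is bounded in $L^{p/2}(E_1)$.

Take finitely many cut-off functions $\zeta_i$, supported in small trivializing charts in $E_1$, whose sum is $1$ on $E$. Regard $\zeta_i(B_k-B)$ as a $\mathfrak g$-valued form on a flat torus. Write its Hodge decomposition as $\dd\xi_{k,i}+\rho_{k,i}$, with $\rho_{k,i}$ co-closed and $\xi_{k,i}$ of mean zero. The Calder\'on--Zygmund estimates give $\xi_{k,i}\weak0$ in $W^{1,p}$ and $\rho_{k,i}\weak0$ in $W^{1,p/2}$. Both sequences therefore tend to zero in measure.

Let $\xi_k=\sum_i\tilde\zeta_i\xi_{k,i}$, where $\tilde\zeta_i$ is a cut-off in the same chart, equal to $1$ on the support of $\zeta_i$. These sections of $\Ad(P)$ are bounded in $W^{1,p}(E)$ for every $p<2q$, and
\[
\xi_k\to0,\qquad B_k-\tn\xi_k\to B\qquad\text{in measure on }E.
\]

\textbf{2.} Put $h_k=\exp(-\xi_k)$. Since $h_k^{-1}\tn h_k=-\int_0^1e^{t\xi_k}(\tn\xi_k)e^{-t\xi_k}\,\dd t$,
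\[
\big|B_k^{h_k}-(B_k-\tn\xi_k)\big|\le C\min(1,|\xi_k|)\big(|B_k|+|\tn\xi_k|\big).
\]
So $A_k^{g_k}:=B_k^{h_k}$ tends to $B$ in measure and is bounded in every $L^p(E)$ with $p<2q$. It therefore converges strongly in all these spaces. In particular it converges in $L^2$, so the curvatures converge as distributions. Being bounded in $L^q$, they converge weakly in $L^q$.

\textbf{3.} If $q>\frac32$, then $q'<2q$. When $A_k\in L^{q'}_\loc$, the identity
\begin{equation}\label{eq-dg}
\tn g_k=g_kA_k^{g_k}-A_kg_k
\end{equation}
shows that $g_k\in W^{1,q'}(E)$. If $A_k$ is Yang--Mills, then so is $A_k^{g_k}$, by Lemma \ref{lem-cov}(ii). In \eqref{eq-weak}, the curvatures converge weakly in $L^q$ and the connections converge strongly in $L^{q'}$. Hence $B$ is Yang--Mills.
\end{proof}

\subsection{Return to the original gauge}

\begin{proof}[Proof of Theorem \ref{thm-ym}]
The assertions are local, and it suffices to prove them along a subsequence of any given subsequence. We work on concentric balls $E\Subset E'$ over which $P$ is trivial, and we take $\tn=\dd$.

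We have $\mathfrak g\subset\so(m)$, and we may assume that $m\ge3$. Test forms with values in the orthogonal complement of $\mathfrak g$ contribute nothing to \eqref{eq-weak}. So we may suppose that $G=SO(m)$, which is semisimple.

Let $g_k$ and $B$ be given by Theorem \ref{thm-compact}. By \eqref{eq-dg}, the $g_k$ are bounded in $W^{1,1}(E)$. A subsequence thus converges almost everywhere to some $g:E\to G$. By \eqref{eq-product}, the limit of \eqref{eq-dg} is
\[
\dd g=gB-Ag.
\]
As $A,B\in L^{q'}(E)$, we conclude that $g\in W^{1,q'}(E)$ and $B=A^g$. Lemma \ref{lem-cov}(i) then gives
\[
\Omega_{A_k}=g_k\,\Omega_{A_k^{g_k}}\,g_k^{-1}\weak g\,\Omega_B\,g^{-1}=\Omega_A\quad\text{in }L^q(E).
\]

By Lemma \ref{lem-cov}(ii), $A_k^{g_k}$ solves \eqref{eq-weak} with right-hand side $g_k^{-1}J_kg_k$. By \eqref{eq-product}, these converge weakly in $L^1$ to $g^{-1}Jg$. Passing to the limit as in Step 3 above, we find $\DD_B^*\Omega_B=g^{-1}Jg$. Applying Lemma \ref{lem-cov}(ii) to $g^{-1}$ gives $\DD_A^*\Omega_A=J$.
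\end{proof}

\section{Isometric Immersions and Sharpness}\label{sec-ext}

\subsection{Proof of Corollary \ref{cor-gcr}}
Part (i) is Theorem \ref{thm-curv} for $G=SO(N)$.

For (ii), the maps $\varphi_k=(\dd u_k(e_1),\dots,\dd u_k(e_n))$ are bounded in $W^{1,2}$ on the ball. They take values in the Stiefel manifold $Y=\operatorname{Spin}(N)/\operatorname{Spin}(N-n)$. The fibre $\operatorname{Spin}(N-n)$ is $2$-connected because $N-n\ge3$. Moreover, $\int_{[0,1]^\nu}\mathsf d(y+\beta)^{-2}\,\dd\beta\le C$ uniformly in $y$.

Lemma \ref{lem-lift}, with a suitable constant $\beta$ for each $k$, therefore gives lifts to $\operatorname{Spin}(N)$ that are bounded in $W^{1,2}$. Their projections $X_k$ to $SO(N)$ are Darboux frames. Along a subsequence, $X_k\to X$ almost everywhere and weakly in $W^{1,2}$. Then $X$ is a Darboux frame of $u$, and $X_k^{-1}\dd X_k\weak X^{-1}\dd X$ in $L^2$. All these forms are flat by Lemma \ref{lem-cov}(i). \qed

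\subsection{Sharpness}
In Examples 1--4, the bundle is the trivial $SU(2)$-bundle over a Euclidean domain, and $\tau_1,\tau_2\in\mathfrak{su}(2)$ are non-commuting elements.

\smallskip
\textbf{1.} \emph{In Theorems \ref{thm-ym} and \ref{thm-curv}, weak $L^1$ convergence of the connections cannot be replaced by weak-$*$ convergence of measures.}
Choose $f_1,f_2\in C_c^\infty(B_1)$ with $\int f_1\,\dd f_2\neq0$, where forms are integrated componentwise. Let $g=\exp(\epsilon f_1\tau_1+\epsilon f_2\tau_2)$. For small $\epsilon>0$,
\[
c:=\int g^{-1}\dd g=-\epsilon^2[\tau_1,\tau_2]\int f_1\,\dd f_2+O(\epsilon^3)\ne0.
\]
Let $0\le\phi\in C_c^\infty(\R^n)$ be non-zero. At each $z\in k^{-1}\Z^n$ with $\phi(z)>0$, place a copy of $g^{-1}\dd g$, pulled back by dilation to the ball of radius $(\phi(z)k^{-n})^{1/(n-1)}$. For large $k$ these balls are disjoint.

The resulting smooth flat connections are bounded in $L^1$ and converge weakly-$*$ to $\phi c$. The expression $\DD_{t\phi c}^*\Omega_{t\phi c}$ is a polynomial in $t$ whose linear coefficient is $\dd^*\dd(\phi c)\ne0$. After multiplying $\phi$ by a suitable $t>0$, the limit is therefore neither Yang--Mills nor flat.

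\smallskip
\textbf{2.} \emph{In Theorem \ref{thm-curv}, an $L^1$ bound on the curvatures is not enough, even under weak $L^2$ convergence.}
On $\R^2$, let $a=\phi\,(\tau_1\dd x^1+\tau_2\dd x^2)$ with $0\ne\phi\in C_c^\infty$. Its pull-backs by $x\mapsto kx$ tend weakly to zero in $L^2$. Their curvatures are bounded in $L^1$ and converge to $(\int\phi^2)[\tau_1,\tau_2]\,\delta_0\,\dd x^1\wedge\dd x^2$. Products with $\R^{n-2}$ give examples in every dimension. In particular, \cite[Proposition 2.3]{CG} does not extend verbatim to $p=2$.

\smallskip
\textbf{3.} \emph{For $n\ge2q$, the exponent $2q$ in Theorems \ref{thm-compact} and \ref{thm-gauge} is optimal.}
Let $a\in C_c^\infty(B_1)$ be a connection that is not flat. Then $\inf_g\|a^g\|_{L^2(B_1)}>0$. Otherwise a minimising sequence would have a weak $W^{1,2}$ limit $g$ with $a^g=0$.

Let $A$ consist of $K$ disjoint copies of $a$ at scale $r$, and let $U$ be the union of the corresponding balls. Then $\int|\Omega_A|^q=CKr^{n-2q}$, while $\fint_U|A^g|^2\ge cr^{-2}$ in every gauge. By H\"older's inequality, the left-hand sides of \eqref{eq-g1} and \eqref{eq-g2} are at least $cKr^{n-2q}$. So the linear growth in these estimates is optimal.

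Now take $K\approx r^{2q-n}$ and let $r\to0$. The curvatures are bounded in $L^q$, and $|U|\to0$, but $\int_U|A^g|^{2q}\ge c$. No choice of gauges gives convergence in $L^{2q}$, or a bound in $L^p$ with $p>2q$.

\smallskip
\textbf{4.} \emph{For $n\ge4$, the space $L^{4,\infty}$ in \eqref{eq-g2} cannot be replaced by $L^4$, even for smooth Yang--Mills connections.}
This is the familiar Chern--Simons obstruction; compare \cite{PR1}. Let $B\in L^4(B_1)$ be gauge equivalent to the standard instanton of scale $r<\frac12$ on $\R^4$. Put $\phi=\min(1,\log|x|/\log r)$ on $B_1$. By mollification and integration by parts,
\[
c\le\Big|\int\phi\operatorname{tr}(\Omega_B\wedge\Omega_B)\Big|
=\Big|\int\dd\phi\wedge\operatorname{tr}\big(B\wedge\Omega_B-\tfrac13B\wedge B\wedge B\big)\Big|
\le C\,\frac{\|B\|_{L^4}+\|B\|_{L^4}^3}{|\log r|^{3/4}}.
\]
Hence $\|B\|_{L^4}\to\infty$ as $r\to0$. For $n>4$, take products with $\R^{n-4}$ and argue on slices.

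\smallskip
\textbf{5.} \emph{Theorem \ref{thm-gauge} fails for $G=U(1)$.}
In this case $\dd(A^g)=\dd A$. If $\dd A\ne0$ on $E$, then $\|(tA)^g\|_{L^1(E)}\ge ct$ in every gauge. The theorem would give a bound of order $\sqrt t$ as $t\to\infty$.

\medskip
We do not know whether the condition $q>\frac32$ in Theorem \ref{thm-ym} is necessary. It enters through the inequality $q'<2q$. By Example 3, for $n\ge3$ it cannot be relaxed by an argument based only on strong $L^{q'}$ compactness of connections with curvature bounded in $L^q$.

\appendix

\section{Gauge Covariance}\label{app}

\begin{lem}\label{lem-cov}
{\rm(i)} If $A\in L^2_\loc$, $\Omega_A\in L^1_\loc$ and $g\in W^{1,2}_\loc$, then $\Omega_{A^g}=g^{-1}\Omega_Ag$.

{\rm(ii)} Let $1<q\le2$, $A\in L^{q'}_\loc$, $\Omega_A\in L^q_\loc$ and $g\in W^{1,q'}_\loc$. If $\DD_A^*\Omega_A=J\in L^1_\loc$, then $\DD_{A^g}^*\Omega_{A^g}=g^{-1}Jg$.
\end{lem}

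\begin{proof}
We work in a local trivialization.

(i) Since $g^{-1}=g^t\in W^{1,2}_\loc$, we have $\dd(g^{-1}\dd g)=\dd g^{-1}\wedge\dd g$. The Leibniz formula for $\dd(g^{-1}Ag)$ holds for smooth $A$. It extends by mollification to $A\in L^2_\loc$ with $\dd A\in L^1_\loc$. The usual algebraic computation then applies.

(ii) By mollification, \eqref{eq-weak} holds for all compactly supported test forms in $W^{1,q'}\cap L^\infty$. For smooth $\phi$, test with $g\phi g^{-1}$. The claim follows from (i) and the identity $\DD_A(g\phi g^{-1})=g(\DD_{A^g}\phi)g^{-1}$.
\end{proof}

\end{document}
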